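\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Mn}{\mathbb M^{n\times n}}
\newcommand{\Mnp}{\mathbb M_+^{n\times n}}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{\overline\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\sD}{\mathcal D}
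\newcommand{\sS}{\mathcal S}
\newcommand{\sN}{\mathcal N}
\newcommand{\sK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmT}{\mathrm T}
\newcommand{\dx}{\,\mathrm d\mathbf x}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\id}{\mathbf{id}}
\newcommand{\ue}{\mathbf u_{\mathrm e}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
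\newcommand{\bU}{\mathbf U}
\newcommand{\grads}{\nabla_{\!\mathrm s}}

\begin{document}

\title[Uniqueness of Equilibrium by Compactness and Covering]
{Uniqueness of Equilibrium with Nearby Strains in Finite Elasticity:
A Proof by Compactness and Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of D.~E.~Spector and S.~J.~Spector
that a smooth equilibrium of a hyperelastic body with uniformly positive
second variation is the only equilibrium, and the strict minimizer of the
energy, in an $L^\infty$-neighborhood in the space of strains. Their
extension of Fritz John's small-strain uniqueness theorem to the mixed
problem is recovered as well. No use is made of the Geometric-Rigidity
estimate, of $\BMO$, or of maximal functions. Instead, the cubic remainder
in the Taylor expansion of the energy is controlled by Liouville's
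theorem, a rescaling, and one covering by balls. The equilibrium need not
be injective, and in the small-strain theorem it need not be $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a compressible, hyperelastic body occupy $\Omc\subset\R^n$. Suppose
that its deformation is prescribed on a nonempty, relatively open set
$\sD\subset\partial\Om$ and that all loads are dead. Can two different
equilibria have nearly the same right Cauchy-Green tensor
\[
\bC_\bu:=(\nabla\bu)^\rmT\nabla\bu\,?
\]
For $\sD=\partial\Om$, John~\cite{Jo72} proved that at most one smooth
equilibrium has $\bC_\bu$ uniformly close to $\bI$. Spector \&
Spector~\cite[Theorem~6.3]{SS19} extended this to the mixed problem. They
also showed \cite[Theorem~7.2]{SS19} that if an equilibrium $\ue$ is a
diffeomorphism with uniformly positive second variation, then every other
deformation $\bv$ with $\bC_\bv$ uniformly close to $\bC_{\ue}$ has
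greater energy and is not an equilibrium. Our purpose is to give a simpler
proof of these two results, which appear below as
Theorems~\ref{thm:small} and~\ref{thm:main}.

The difficulty is easily located. Write $\bw=\bv-\ue$. The first variation
of the energy $\E$ vanishes at $\ue$ and the second is uniformly positive,
so Taylor's theorem gives
\[
\E(\bv)-\E(\ue)\ge 2k\int_\Om|\nabla\bw|^2\dx-c\int_\Om|\nabla\bw|^3\dx
\]
with $k,c>0$. One therefore needs, for a small $\eta$,
\begin{equation}\label{eq:goal}
\int_\Om|\nabla\bw|^3\dx\le\eta\int_\Om|\nabla\bw|^2\dx .
\end{equation}
This cannot be checked pointwise, since arbitrarily small strains can
produce large rotations on small sets.

In \cite{SS19} inequality \eqref{eq:goal} is derived from two substantial
theorems. The Geometric-Rigidity estimate of Friesecke, James, \&
M\"uller~\cite{FJM02}, in the $L^p$ form of Conti \& Schweizer~\cite{CS06},
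shows that $\nabla\bw$ is small in $\BMO\cap L^1$. (When $\ue$ has large
strains, the problem is first transferred to $\ue(\Om)$.) An interpolation
inequality, which rests on the Fefferman-Stein inequality for domains due
to Diening, R\r{u}\v zi\v cka, \& Schumacher~\cite{DRS10}, then yields
\eqref{eq:goal}.

We need neither theorem. Fix a small $t>0$. The set where
$|\nabla\bw|\le t$ is harmless in \eqref{eq:goal}. Almost every other point
is the center of a ball on which the mean of $|\nabla\bw|^2$ is exactly
$t^2$. By compactness and Liouville's theorem, $|\nabla\bw|$ is comparable
to a constant on this ball, up to a mean error of order $t$. The mean of
$|\nabla\bw|^3$ is therefore $O(t^3)$, which is $O(t)$ times the mean of
$|\nabla\bw|^2$. Summation over a Besicovitch covering gives
\eqref{eq:goal} with $\eta=O(t)$.

The resulting proof of Theorem~\ref{thm:main} quotes only textbook real
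analysis, the weak continuity of the Jacobian, and the Piola identity. It
does not require $\ue$ to be one-to-one, which answers a question raised
in \cite[Remark~7.4]{SS19}. Theorem~\ref{thm:small} also needs a linear
Korn inequality, which we deduce from the classical weighted Poincar\'e
inequality. Because we argue by compactness, we obtain no estimate for the
size of the neighborhood of uniqueness.

The individual ingredients are old. The compactness statement is
Re\v setnjak's~\cite{Re67}, and the use of such statements at all scales
is familiar from his stability theory~\cite{Re94}. The choice of balls is
a stopping-time argument of Calder\'on-Zygmund type~\cite{CZ52}, which
John \& Nirenberg~\cite{JN61} iterate to prove their inequality. The
reduction to \eqref{eq:goal} is taken from \cite{Jo72,SS19}. What we add
is the observation that qualitative rigidity and a single stopping level
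suffice for \eqref{eq:goal}.

For the mixed problem we know of no earlier proof other than the one in
\cite{SS19}. The later papers \cite{SS20a,SS20b}, which treat
$\BMO$-neighborhoods, rely on the same interpolation inequality. For the
displacement problem, Sivaloganathan \& Spector~\cite{SS18} have an
elementary proof of John's result under different hypotheses. A recent
self-contained account of the rigidity estimate, which shows what its
proof involves, has been given by Conti~\cite{Co26}. See also
Remark~\ref{rem:CM}. Pure-traction problems, live loads, and
incompressible materials are not treated here.

Section~\ref{sec:rot} contains the compactness argument and
Section~\ref{sec:cubic} the proof of \eqref{eq:goal}. In
Section~\ref{sec:NLE} we deduce a general uniqueness theorem. It is applied
to small strains in Section~\ref{sec:small} and to small strain differences
in Section~\ref{sec:diff}. The appendices contain the required forms of
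Taylor's theorem and Korn's inequality. A reader interested only in
Theorem~\ref{thm:main} may omit Section~\ref{sec:small} and
Appendix~\ref{sec:Korn}.

\part*{Part I: Mappings with Nearby Strains}

\section{Rotations and Compactness}\label{sec:rot}

\subsection{Preliminaries}

We write $\Mn$ for the $n$ by $n$ matrices, $n\ge2$, with inner product
$\bA:\bB=\tr(\bA\bB^\rmT)$ and the associated norm. The matrices with
positive determinant are denoted by $\Mnp$ and the rotations by $\SO(n)$.
The norm of $L^p(V)$ is $\|\cdot\|_{p,V}$, the measure of $V$ is $|V|$,
and $\fint_V$ is the average over $V$. A \emph{domain} is a nonempty,
connected, open set.

Throughout, $\Om\subset\R^n$ is a bounded Lipschitz domain: near each
boundary point it is, in suitable Cartesian coordinates, the region above
the graph of a Lipschitz function. The set $\sD\subset\partial\Om$ is
nonempty and relatively open, and
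\[
\Om(\bx,r):=\{\by\in\Om:|\by-\bx|\le r\}.
\]
Any $\bx,\by\in\Om$ can be joined in $\Om$ by a path of length at most
$C(\Om)|\bx-\by|$. Hence each $\bu\in W^{1,\infty}(\Om;\R^n)$ extends to
$\R^n$ with Lipschitz constant at most
$C'(\Om)\|\nabla\bu\|_{\infty,\Om}$, and we always regard it as so
extended. For the same reason a mapping in $C^1(\Omc;\R^n)$ is
differentiable, relative to $\Omc$, at boundary points.

\emph{We fix $\bphi\in C^1(\Omc;\R^n)$ with $\det\nabla\bphi>0$ on $\Omc$.}
It need not be injective. Its neighborhoods in the space of strains are
\[
\sN_\eps(\bphi):=\big\{\bu\in W^{1,\infty}(\Om;\R^n):\
\det\nabla\bu>0\text{ a.e.},\
\|\bC_\bu-\bC_{\bphi}\|_{\infty,\Om}<\eps\big\}.
\]
The boundary condition will enter through the following fact.

\begin{lemma}\label{lem:plane}
If $\bA\in\Mn$ and $\bA\bphi$ is constant on $\sD$, then $\bA$ vanishes on
a hyperplane.
\end{lemma}

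\begin{proof}
Write a piece of $\sD$ as a Lipschitz graph $x_n=\gamma(\bx')$. By
Rademacher's theorem it contains a point $\bx_0=(\bx_0',\gamma(\bx_0'))$
with $\gamma$ differentiable at $\bx_0'$. Differentiating the constant
function $\bx'\mapsto\bA\bphi(\bx',\gamma(\bx'))$, we find that
$\bA\nabla\bphi(\bx_0)$ vanishes on the tangent hyperplane at $\bx_0$.
Since $\nabla\bphi(\bx_0)$ is invertible, the result follows.
\end{proof}

\subsection{The Compactness Theorem of Re\v setnjak}

The next lemma is a simple case of a theorem in \cite{Re67}. We include
the well-known argument (cf.~\cite[Section~2]{Mu99}). It uses two standard
facts about Lipschitz mappings (see, e.g., \cite{Ba77,Mu99}): the Piola
identity $\Div\cof\nabla\bu=\mathbf 0$, and the weak-$*$ convergence of
$\det\nabla\bu_j$ to $\det\nabla\bu$ in $L^\infty$ whenever $\bu_j$
converges to $\bu$ weak-$*$ in $W^{1,\infty}$.

\begin{lemma}\label{lem:Re}
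Let $U\subset\R^n$ be a domain and let $\bpsi\in C^1(U;\R^n)$ satisfy
$\det\nabla\bpsi>0$. Let $\bu_j:U\to\R^n$ have a common Lipschitz constant
and converge locally uniformly to $\bu$. Suppose that, on each compact
subset of $U$, $\bC_{\bu_j}\to\bC_{\bpsi}$ in $L^\infty$ and
$\det\nabla\bu_j>0$ a.e.\ for large $j$. Then $\bu=\bQ\bpsi+\ba$ for some
$\bQ\in\SO(n)$ and $\ba\in\R^n$, and $\nabla\bu_j\to\nabla\bu$ in
$L^p_{\mathrm{loc}}(U)$ for every $p<\infty$.
\end{lemma}

\begin{proof}
As $U$ is connected, it is enough to argue near each point. After
composition with a local inverse of $\bpsi$, we may thus assume that $U$
is a ball and that $\bC_{\bu_j}\to\bI$ in $L^\infty(U)$. Then
$|\nabla\bu_j|^2\to n$ and $\det\nabla\bu_j\to1$ in $L^\infty$. In the
weak-$*$ limit, $|\nabla\bu|^2\le n$ and $\det\nabla\bu=1$ a.e. The
arithmetic-geometric mean inequality for the eigenvalues of $\bC_\bu$ reads
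\[
1=(\det\bC_\bu)^{1/n}\le\tfrac1n\tr\bC_\bu=\tfrac1n|\nabla\bu|^2\le1 .
\]
Equality holds, so $\nabla\bu\in\SO(n)$ a.e. In particular
$\|\nabla\bu_j\|_{2,U}\to\|\nabla\bu\|_{2,U}$. The gradients therefore
converge strongly in $L^2$ and, being bounded, in every $L^p$ with
$p<\infty$. Finally, $\Delta\bu=\Div\cof\nabla\bu=\mathbf 0$. Hence $\bu$
is smooth and $2|\nabla^2\bu|^2=\Delta|\nabla\bu|^2=0$.
\end{proof}

\begin{lemma}\label{lem:L2}
For every $t>0$ there is an $\eps>0$ such that any
$\bu,\bv\in\sN_\eps(\bphi)$ that agree on $\sD$ satisfy
$\fint_\Om|\nabla\bv-\nabla\bu|^2\dx<t^2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\bu_j,\bv_j\in\sN_{1/j}(\bphi)$. After
subtracting a common constant, we may assume that both vanish at a fixed
point of $\sD$. By the Arzel\`a-Ascoli theorem and Lemma~\ref{lem:Re},
along a subsequence $\bu_j\to\bQ\bphi+\ba$ and $\bv_j\to\bQ'\bphi+\ba'$,
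uniformly on $\Omc$ and in $W^{1,2}(\Om;\R^n)$. The limits agree on $\sD$.
By Lemma~\ref{lem:plane} the rotations $\bQ$ and $\bQ'$ agree on a
hyperplane, and so they are equal. Thus
$\nabla\bv_j-\nabla\bu_j\to\mathbf 0$ in $L^2(\Om)$, a contradiction.
\end{proof}

\subsection{Rigidity at Every Scale}

A uniform bound on the strain survives rescaling. Lemma~\ref{lem:Re}
therefore gives information on all balls at once, including those that
meet the boundary.

\begin{proposition}\label{prop:scale}
For every $t>0$ there is an $\eps>0$ with the following property. Given
$\bu\in\sN_\eps(\bphi)$, $\bx\in\Om$, and $0<r\le\diam\Om$, there is a
$\bQ\in\SO(n)$ such that $\bz:=\bu-\bQ\bphi$ satisfies
\begin{equation}\label{eq:scale}
\fint_{\Om(\bx,r)}|\nabla\bz|^3\,\mathrm d\by\le t^3,
\qquad
\sup_{\by\in\Om(\bx,r)}|\bz(\by)-\bz(\bx)|\le tr .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that no rotation works for $\bu_j\in\sN_{1/j}(\bphi)$, $\bx_j$, and
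$r_j$. We pass to subsequences without relabeling, and assume that
$\bx_j\to\bx_0\in\Omc$ and $r_j\to r_0\ge0$.

The sets $\Om_j:=(\Om-\bx_j)/r_j$ converge to a domain $U$ with
$|\partial U|=0$, in the following sense:
\begin{equation}\label{eq:domains}
\begin{gathered}
\text{each compact subset of $U$ lies in $\Om_j$ for large $j$;}\\
\text{each compact subset of $\R^n\setminus\overline U$ misses $\Om_j$
for large $j$.}
\end{gathered}
\end{equation}
Indeed, if $r_0>0$ take $U=(\Om-\bx_0)/r_0$, and if $r_0=0$ and
$\bx_0\in\Om$ take $U=\R^n$. In the remaining case use the coordinates in
which $\partial\Om$ is a graph near $\bx_0$. On any fixed ball, $\Om_j$
then eventually coincides with $\{y_n>\gamma_j(\by')\}$, where the
functions $\gamma_j:\R^{n-1}\to\R$ have a common Lipschitz constant and
$\gamma_j(\mathbf 0)<0$. Along a subsequence the $\gamma_j$ converge locally
uniformly either to $-\infty$ or to a Lipschitz function $\gamma$. Take
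$U=\R^n$ or $U=\{y_n>\gamma(\by')\}$ accordingly. In every case
$\mathbf 0\in\overline U$, because $\mathbf 0\in\Om_j$.

By the Arzel\`a-Ascoli theorem we may assume that
\[
\widehat\bu_j(\by):=\frac{\bu_j(\bx_j+r_j\by)-\bu_j(\bx_j)}{r_j},
\qquad
\bpsi_j(\by):=\frac{\bphi(\bx_j+r_j\by)-\bphi(\bx_j)}{r_j}
\]
converge locally uniformly on $\R^n$. Let $\bpsi$ be the limit of the
$\bpsi_j$. On compact subsets of $U$, $\nabla\bpsi_j(\by)$ converges
uniformly to $\nabla\bphi(\bx_0+r_0\by)$. Hence $\bpsi$ and the
$\widehat\bu_j$ satisfy the hypotheses of Lemma~\ref{lem:Re}. We obtain a
rotation $\bQ$ such that $\bz_j:=\widehat\bu_j-\bQ\bpsi_j$ converges to a
constant on $\overline U$, with $\nabla\bz_j\to\mathbf 0$ in
$L^3_{\mathrm{loc}}(U)$. The constant is zero, since
$\bz_j(\mathbf 0)=\mathbf 0$.

Let $B$ be the closed unit ball. The $\bz_j$ have a common Lipschitz
constant, so \eqref{eq:domains} gives
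\[
|\Om_j\cap B|\to|U\cap B|>0,\qquad
\int_{\Om_j\cap B}|\nabla\bz_j|^3\,\mathrm d\by\to0,\qquad
\sup_{\Om_j\cap B}|\bz_j|\to0 .
\]
In the original variables this says that $\bQ$ satisfies \eqref{eq:scale}
for large $j$, a contradiction.
\end{proof}

\section{The Cubic Inequality}\label{sec:cubic}

We use Besicovitch's covering theorem in the following form (see, e.g.,
\cite[Section~1.5.2]{EG92}). If each point of $X\subset\R^n$ is the center
of a given closed ball, and the radii are positive and bounded above, then
countably many of these balls cover $X$ in such a way that no point lies in
more than $N=N(n)$ of them.

\begin{theorem}\label{thm:cubic}
For every $\eta>0$ there is an $\eps=\eps(\eta,\bphi,\Om,\sD)>0$ such that
any $\bu,\bv\in\sN_\eps(\bphi)$ that agree on $\sD$ satisfy
\[
\int_\Om|\nabla\bv-\nabla\bu|^3\dx\le\eta\int_\Om|\nabla\bv-\nabla\bu|^2\dx .
\]
\end{theorem}

\begin{proof}
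Let $\kappa:=\max_{\Omc}|\nabla\bphi|\,\max_{\Omc}|(\nabla\bphi)^{-1}|\ge1$,
so that
\begin{equation}\label{eq:kappa}
\max_{\Omc}|\bA\nabla\bphi|\le\kappa\min_{\Omc}|\bA\nabla\bphi|
\quad\text{for all }\bA\in\Mn .
\end{equation}
Put $t:=\eta/(1+125\kappa^3N)$, choose $\eps$ so that Lemma~\ref{lem:L2} and
Proposition~\ref{prop:scale} both apply, and write
$h:=|\nabla\bv-\nabla\bu|$.

Let $X\subset\Om$ be the set of Lebesgue points of $h^2$ at which $h>t$,
and let $\bx\in X$. The average of $h^2$ over $\Om(\bx,r)$ is continuous in
$r$. It exceeds $t^2$ for small $r$ and, by Lemma~\ref{lem:L2}, is less than
$t^2$ for $r=\diam\Om$. It therefore equals $t^2$ on some
$V=\Om(\bx,r)$.

Write $[f]_p:=(\fint_V|f|^p)^{1/p}$, so that $[h]_2=t$. Let $\bQ$ and $\bQ'$
be the rotations that Proposition~\ref{prop:scale} assigns to $\bu$ and
$\bv$ on $V$, and put $g:=|(\bQ'-\bQ)\nabla\bphi|$. Then
$[h-g]_2\le[h-g]_3\le2t$ and, by \eqref{eq:kappa},
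\[
[h]_3\le[g]_3+2t\le\kappa[g]_2+2t\le3\kappa t+2t\le5\kappa t .
\]
In other words,
\begin{equation}\label{eq:oneball}
\int_V h^3\le125\kappa^3t^3|V|=125\kappa^3t\int_V h^2 .
\end{equation}

Cover $X$ by countably many such sets $V$, with overlap at most $N$, and
sum \eqref{eq:oneball}. Since $h\le t$ a.e.\ outside $X$, we obtain
\[
\int_\Om h^3\le t\int_\Om h^2+125\kappa^3Nt\int_\Om h^2=\eta\int_\Om h^2 .
\qedhere
\]
\end{proof}

\part*{Part II: Uniqueness of Equilibrium}

\section{Nonlinear Elasticity}\label{sec:NLE}

\subsection{The Stored Energy and the Equilibrium Equations}

We adopt the setting of \cite{SS19}.

\begin{hypothesis}\label{hyp:W}
The stored-energy density $W:\Omc\times\Mnp\to[0,\infty)$ is $C^3$ in its
second argument for a.e.\ $\bx\in\Om$. The function $W$ and its first three
derivatives in that argument are measurable, and are bounded on
$\Omc\times\sK$ for each compact $\sK\subset\Mnp$.
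\end{hypothesis}

The stress and the elasticity tensor are $\bS:=\partial W/\partial\bF$ and
$\A:=\partial^2W/\partial\bF^2$. We often suppress their dependence on
$\bx$. The data are a Lipschitz function $\bd:\sD\to\R^n$, a body force
$\bb\in L^2(\Om;\R^n)$, and a traction $\bs\in L^2(\sS;\R^n)$ on a relatively
open, possibly empty, set $\sS\subset\partial\Om$ that is disjoint from
$\sD$. The admissible deformations, the variations, and the energy are
\begin{gather*}
\AD:=\{\bu\in W^{1,\infty}(\Om;\R^n):\det\nabla\bu>0\text{ a.e.},\
\bu=\bd\text{ on }\sD\},\\
\Var:=\{\bw\in W^{1,2}(\Om;\R^n):\bw=\mathbf 0\text{ on }\sD\},\\
\E(\bu):=\int_\Om W(\nabla\bu)\dx-\ell(\bu),\qquad
\ell(\bu):=\int_\Om\bb\cdot\bu\dx
+\int_\sS\bs\cdot\bu\,\mathrm d\mathcal H^{n-1}.
\end{gather*}
We call $\ue\in\AD$ an \emph{equilibrium} if
\begin{equation}\label{eq:EE}
\int_\Om\bS(\nabla\ue):\nabla\bw\dx=\ell(\bw)\quad\text{for all }\bw\in\Var .
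\end{equation}
The second variation at $\ue$ is \emph{uniformly positive}, with constant
$k>0$, if
\begin{equation}\label{eq:SV}
\int_\Om\nabla\bw:\A(\nabla\ue)[\nabla\bw]\dx\ge4k\int_\Om|\nabla\bw|^2\dx
\quad\text{for all }\bw\in\Var .
\end{equation}

\subsection{Uniqueness in Strain Neighborhoods}

\begin{theorem}\label{thm:general}
Let $W$ satisfy Hypothesis~\ref{hyp:W} and let $k>0$. There is an
$\eps=\eps(k,W,\bphi,\Om,\sD)>0$ with the following property. If
$\ue\in\AD\cap\sN_\eps(\bphi)$ is an equilibrium that satisfies
\eqref{eq:SV}, then every $\bv\in\AD\cap\sN_\eps(\bphi)$ satisfies
\begin{equation}\label{eq:gap}
\E(\bv)\ge\E(\ue)+k\int_\Om|\nabla\bv-\nabla\ue|^2\dx .
\end{equation}
If $\bv\ne\ue$, then $\E(\bv)>\E(\ue)$ and $\bv$ is not an equilibrium.
\end{theorem}

\begin{proof}
Let $2\eps_0$ be the minimum over $\Omc$ of the smallest eigenvalue of
$\bC_{\bphi}$. The gradients of all members of $\sN_{\eps_0}(\bphi)$ take
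their values, a.e., in one compact set $\sK\subset\Mnp$. Let $c_{\sK}$ be
the constant in Lemma~\ref{lem:Taylor}, and take $\eps\le\eps_0$ from
Theorem~\ref{thm:cubic} with $\eta=k/c_{\sK}$. Then $\bw:=\bv-\ue\in\Var$
satisfies
\[
c_{\sK}\int_\Om|\nabla\bw|^3\dx\le k\int_\Om|\nabla\bw|^2\dx .
\]
Lemma~\ref{lem:Taylor} and \eqref{eq:SV} now give
\begin{align*}
\int_\Om\big[W(\nabla\bv)-W(\nabla\ue)-\bS(\nabla\ue):\nabla\bw\big]\dx
&\ge(2k-k)\int_\Om|\nabla\bw|^2\dx,\\
\int_\Om\big[\bS(\nabla\bv)-\bS(\nabla\ue)\big]:\nabla\bw\dx
&\ge(4k-k)\int_\Om|\nabla\bw|^2\dx .
\end{align*}
By \eqref{eq:EE} the first left-hand side is $\E(\bv)-\E(\ue)$, and the
second vanishes if $\bv$ is an equilibrium. Finally, $\nabla\bw=\mathbf 0$
implies $\bw=\mathbf 0$, because $\Om$ is connected and $\bw$ vanishes on
$\sD$.
\end{proof}

\section{Deformations with Small Strain}\label{sec:small}

Here $\bphi=\id$, the identity mapping. In this section we assume, in
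addition to Hypothesis~\ref{hyp:W}, that there is a $c>0$ such that
\begin{equation}\label{eq:const}
W(\bx,\bQ\bF)=W(\bx,\bF),\qquad
\bH:\A(\bx,\bI)[\bH]\ge c|\bH+\bH^\rmT|^2
\end{equation}
for a.e.\ $\bx\in\Om$ and all $\bQ\in\SO(n)$, $\bF\in\Mnp$, and $\bH\in\Mn$.

\subsection{The Second Variation}

\begin{proposition}\label{prop:SV}
There are $\delta_0\in(0,1)$ and $k>0$, which depend only on $W$, $\Om$, and
$\sD$, such that \eqref{eq:SV} holds for every $\ue\in\sN_{\delta_0}(\id)$.
\end{proposition}

\begin{proof}
Let $\bF\in\Mnp$ satisfy $|\bF^\rmT\bF-\bI|<\delta_0\le\frac12$ and have
polar decomposition $\bF=\bR\bU$. Then
$|\bF-\bR|=|\bU-\bI|\le|\bU^2-\bI|<\delta_0$. The segment from $\bR$ to $\bF$
lies within distance $\frac12$ of $\SO(n)$, where the third derivative of
$W$ is bounded by some $c_1$. Since
$W(\bR+s\bH)=W(\bI+s\bR^\rmT\bH)$ for small $s$, we find that
\begin{align*}
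\bH:\A(\bF)[\bH]
&\ge(\bR^\rmT\bH):\A(\bI)[\bR^\rmT\bH]-c_1\delta_0|\bH|^2\\
&\ge c|\bR^\rmT\bH+\bH^\rmT\bR|^2-c_1\delta_0|\bH|^2\\
&\ge\tfrac c2|\bF^\rmT\bH+\bH^\rmT\bF|^2-(4c\delta_0^2+c_1\delta_0)|\bH|^2 .
\end{align*}
Put $\bF=\nabla\ue$ and $\bH=\nabla\bw$, integrate, and apply
Proposition~\ref{prop:Korn}. With its constants $\delta_1$ and $K$, we
obtain \eqref{eq:SV} with $k=cK/16$ as soon as $\delta_0\le\delta_1$ and
$4c\delta_0^2+c_1\delta_0\le cK/4$.
\end{proof}

\subsection{Uniqueness of Equilibria with Small Strains}

\begin{theorem}\label{thm:small}
Let $W$ satisfy Hypothesis~\ref{hyp:W} and \eqref{eq:const}. There is a
$\delta=\delta(W,\Om,\sD)\in(0,1)$ with the following property. Let
$\ue\in\AD$ be an equilibrium such that
\[
\|\bC_{\ue}-\bI\|_{\infty,\Om}<\delta
\qquad\text{or}\qquad
\|\nabla\ue-\bQ\|_{\infty,\Om}<\delta\ \text{ for some }\bQ\in\SO(n).
\]
Then every $\bv\in\AD$ with $\bv\ne\ue$ and
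$\|\bC_\bv-\bI\|_{\infty,\Om}<\delta$ has strictly greater energy than $\ue$
and is not an equilibrium.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~6.3]{SS19}. There it is also assumed that
$\bS(\bx,\bI)=\mathbf 0$ and, in the first alternative, that
$\ue\in C^1(\Omc;\R^n)$. Note that $\delta$ does not depend on $\bd$, $\bb$,
or $\bs$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $\delta_0$ and $k$ from Proposition~\ref{prop:SV}, then $\eps$ from
Theorem~\ref{thm:general} with $\bphi=\id$, and put
$\delta:=\frac13\min\{\delta_0,\eps\}$. In either alternative
$\|\bC_{\ue}-\bI\|_{\infty,\Om}<2\delta+\delta^2<3\delta$. Thus \eqref{eq:SV}
holds, $\ue$ and $\bv$ belong to $\sN_\eps(\id)$, and
Theorem~\ref{thm:general} applies.
\end{proof}

\section{Uniqueness of Equilibrium with Small Strain
Differences}\label{sec:diff}

We now allow $\ue$ to have large strains and drop assumption
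\eqref{eq:const}.

\begin{theorem}\label{thm:main}
Let $W$ satisfy Hypothesis~\ref{hyp:W}. Suppose that
\begin{enumerate}
\item[(A)] $\ue\in\AD\cap C^1(\Omc;\R^n)$ and $\det\nabla\ue>0$ on $\Omc$;
\item[(B)] $\ue$ is an equilibrium; and
\item[(C)] $\ue$ satisfies \eqref{eq:SV} for some $k>0$.
\end{enumerate}
Then there is an $\eps>0$ such that every $\bv\in\AD$ with $\bv\ne\ue$ and
\[
\|\bC_\bv-\bC_{\ue}\|_{\infty,\Om}<\eps
\]
satisfies \eqref{eq:gap}, has strictly greater energy than $\ue$, and is not
an equilibrium.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with $\bphi=\ue$.
\end{proof}

\begin{remark}\label{rem:CM}
(1).~Theorem~\ref{thm:main} contains \cite[Theorem~7.2]{SS19}, in which $\ue$
is also required to be a diffeomorphism.
(2).~A reader willing to quote the rigidity theory can obtain the case
$\bu=\bphi=\ue$ of Theorem~\ref{thm:cubic} in another way. A nonlinear Korn
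inequality of Ciarlet \& Mardare~\cite[Theorem~3]{CM15} gives
$\|\nabla\bv-\nabla\ue\|_{3,\Om}\le C\|\bC_\bv-\bC_{\ue}\|_{3,\Om}$ for
$\bv\in\AD$, while
$|\bC_\bv-\bC_{\ue}|^3\le C'\eps|\nabla\bv-\nabla\ue|^2$ a.e.\ when
$\bv\in\sN_\eps(\ue)$ and $\eps\le1$. That inequality is deduced from the
estimate of \cite{FJM02,CS06}, and we have not used it.
\end{remark}

\appendix

\section{Taylor's Theorem on a Compact Set}\label{sec:Taylor}

The following is a variant of the lemmas in \cite[Appendix~A]{SS19}.

\begin{lemma}\label{lem:Taylor}
Let $W$ satisfy Hypothesis~\ref{hyp:W} and let $\sK\subset\Mnp$ be compact.
There is a $c_{\sK}>0$ such that, for a.e.\ $\bx\in\Om$, all
$\bF,\bG\in\sK$, and $\bH:=\bG-\bF$,
\begin{align*}
\big|W(\bG)-W(\bF)-\bS(\bF):\bH-\tfrac12\bH:\A(\bF)[\bH]\big|
&\le c_{\sK}|\bH|^3,\\
\big|\big(\bS(\bG)-\bS(\bF)\big):\bH-\bH:\A(\bF)[\bH]\big|
&\le c_{\sK}|\bH|^3 .
\end{align*}
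\end{lemma}

\begin{proof}
Choose $s>0$ so that the closed $s$-neighborhood of $\sK$ lies in $\Mnp$. If
$|\bH|\le s$, then the segment from $\bF$ to $\bG$ lies in this compact set
and Taylor's theorem applies. If $|\bH|>s$, then both left-hand sides are
bounded by a constant $M=M(W,\sK)$, and hence by $Ms^{-3}|\bH|^3$.
\end{proof}

\section{A Uniform Korn Inequality}\label{sec:Korn}

In \cite{SS19} the positivity of the second variation is obtained from
Pompe's~\cite{Po03} Korn inequality for a fixed continuous coefficient.
Proposition~\ref{prop:SV} calls for a constant that does not depend on the
coefficient $\nabla\ue$.

\begin{proposition}\label{prop:Korn}
There are $\delta_1,K>0$, which depend only on $\Om$ and $\sD$, such that all
$\bu\in\sN_{\delta_1}(\id)$ and $\bw\in\Var$ satisfy
\[
\int_\Om\big|(\nabla\bu)^\rmT\nabla\bw+(\nabla\bw)^\rmT\nabla\bu\big|^2\dx
\ge K\int_\Om|\nabla\bw|^2\dx .
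\]
\end{proposition}

We first check the known fact that Korn's constant is stable under
bi-Lipschitz changes of the domain. The argument is that of Kondrat'ev \&
Ole\u\i nik~\cite{KO88}. It rests on the weighted Poincar\'e inequality for a
bounded Lipschitz domain (see \cite{BS88} or \cite[Theorem~2.9]{Co26}):
\begin{equation}\label{eq:WP}
\min_{a\in\R}\|f-a\|_{2,\Om}\le
C(\Om)\,\|\dist(\cdot,\partial\Om)\nabla f\|_{2,\Om}
\quad\text{for all }f\in W^{1,2}_{\mathrm{loc}}(\Om).
\end{equation}
Write $\grads\bz:=\frac12(\nabla\bz+(\nabla\bz)^\rmT)$.

\begin{lemma}\label{lem:Korn}
Suppose that $\bu:\Om\to\R^n$ satisfies
\begin{equation}\label{eq:bilip}
\tfrac12|\by-\bx|\le|\bu(\by)-\bu(\bx)|\le2|\by-\bx|
\quad\text{for all }\bx,\by\in\Om,
\end{equation}
and let $U:=\bu(\Om)$. Then every $\bz\in W^{1,2}(U;\R^n)$ satisfies
\[
\min_{\bA\in\Mn}\|\nabla\bz-\bA\|_{2,U}\le C\|\grads\bz\|_{2,U},
\]
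where $C$ depends only on $\Om$.
\end{lemma}

\begin{proof}
All norms are in $L^2(U)$ and all constants depend only on $\Om$. By
invariance of domain $U$ is open, so $\partial U\subset\bu(\partial\Om)$.
Thus $\rho:=\dist(\cdot,\partial U)$ satisfies
$\dist(\bx,\partial\Om)\le2\rho(\bu(\bx))$, and a change of variables turns
\eqref{eq:WP} into
\begin{equation}\label{eq:WPU}
\min_{a\in\R}\|f-a\|\le C\|\rho\nabla f\|
\quad\text{for all }f\in W^{1,2}_{\mathrm{loc}}(U).
\end{equation}

Write $\bz=\bz_0+\bh$ with $\bz_0\in W^{1,2}_0(U;\R^n)$ and $\bh$ harmonic.
Testing the identity
$\Delta\bz_0=\Delta\bz=\Div\big(2\grads\bz-(\tr\grads\bz)\bI\big)$ with
$\bz_0$ gives $\|\nabla\bz_0\|\le C\|\grads\bz\|$. Hence the harmonic field
$\bG:=\grads\bh$ satisfies $\|\bG\|\le C\|\grads\bz\|$. Testing
$\Delta\bG=\mathbf 0$ with $(\rho-s)_+^2\bG$ and letting $s\downarrow0$ gives
$\|\rho\nabla\bG\|\le2\|\bG\|$. Since
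\[
\partial_j\partial_kh_i=\partial_jG_{ik}+\partial_kG_{ij}-\partial_iG_{jk},
\]
it follows that $\|\rho\nabla^2\bh\|\le C\|\grads\bz\|$. Now apply
\eqref{eq:WPU} to the entries of $\nabla\bh$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Korn}]
Otherwise there are $\bu_j\in\sN_{1/j}(\id)$ and $\bw_j\in\Var$, $j\ge2$,
such that, with $\bF_j:=\nabla\bu_j$,
\[
\|\nabla\bw_j\|_{2,\Om}=1,\qquad
\bB_j:=\bF_j^\rmT\nabla\bw_j+(\nabla\bw_j)^\rmT\bF_j\to\mathbf 0
\ \text{ in }L^2(\Om).
\]
The $\bF_j$ and $\bF_j^{-1}$ are uniformly bounded. For large $j$, the second
inequality in \eqref{eq:scale}, with $t=\frac12$ and $r=|\by-\bx|$, shows that
$\bu_j$ satisfies \eqref{eq:bilip}. (For injectivity results of this kind
see Martio \& Sarvas~\cite{MS79}.) The mappings
$\bz_j:=\bw_j\circ\bu_j^{-1}$ satisfy
\[
(\nabla\bz_j)\circ\bu_j=(\nabla\bw_j)\bF_j^{-1},\qquad
2(\grads\bz_j)\circ\bu_j=\bF_j^{-\rmT}\bB_j\bF_j^{-1}.
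\]
Lemma~\ref{lem:Korn} therefore provides matrices $\bA_j$, necessarily
bounded, such that $\nabla\bw_j-\bA_j\bF_j\to\mathbf 0$ in $L^2(\Om)$.

Along a subsequence, $\bA_j\to\bA$ and, by the Arzel\`a-Ascoli theorem and
Lemma~\ref{lem:Re}, $\bF_j\to\bQ\in\SO(n)$ in $L^2(\Om)$. Thus
$\nabla\bw_j$ converges in $L^2(\Om)$ to the constant matrix
$\bH:=\bA\bQ$. This matrix is not zero, and $\bQ^\rmT\bH$ is skew because
$\bB_j\to\mathbf 0$. By the Poincar\'e and trace inequalities there are
$\ba_j\in\R^n$ such that $\bw_j-\bH\bx-\ba_j\to\mathbf 0$ in $L^2(\sD)$. As
$\bw_j=\mathbf 0$ there, $\bH\bx$ is constant on $\sD$. By
Lemma~\ref{lem:plane}, $\bH$ has rank at most one. This is a contradiction,
since a nonzero skew matrix has rank at least two.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba77} Ball, J. M.:
Convexity conditions and existence theorems in nonlinear elasticity.
Arch. Ration. Mech. Anal. \textbf{63}, 337--403 (1977)

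\bibitem{BS88} Boas, H. P., Straube, E. J.:
Integral inequalities of Hardy and Poincar\'e type.
Proc. Amer. Math. Soc. \textbf{103}, 172--176 (1988)

\bibitem{CZ52} Calder\'on, A. P., Zygmund, A.:
On the existence of certain singular integrals.
Acta Math. \textbf{88}, 85--139 (1952)

\bibitem{CM15} Ciarlet, P. G., Mardare, C.:
Nonlinear Korn inequalities.
J. Math. Pures Appl. \textbf{104}, 1119--1134 (2015)

\bibitem{Co26} Conti, S.:
Lecture notes on geometric rigidity and Korn's inequality in elasticity.
arXiv:2612.14730 (2026)

\bibitem{CS06} Conti, S., Schweizer, B.:
Rigidity and gamma convergence for solid-solid phase transitions with
SO(2) invariance.
Commun. Pure Appl. Math. \textbf{59}, 830--868 (2006)

\bibitem{DRS10} Diening, L., R\r{u}\v zi\v cka, M., Schumacher, K.:
A decomposition technique for John domains.
Ann. Acad. Sci. Fenn. Math. \textbf{35}, 87--114 (2010)

\bibitem{EG92} Evans, L. C., Gariepy, R. F.:
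Measure Theory and Fine Properties of Functions.
CRC Press, Boca Raton (1992)

\bibitem{FJM02} Friesecke, G., James, R. D., M\"uller, S.:
A theorem on geometric rigidity and the derivation of nonlinear plate
theory from three-dimensional elasticity.
Commun. Pure Appl. Math. \textbf{55}, 1461--1506 (2002)

\bibitem{Jo72} John, F.:
Uniqueness of non-linear elastic equilibrium for prescribed boundary
displacements and sufficiently small strains.
Commun. Pure Appl. Math. \textbf{25}, 617--634 (1972)

\bibitem{JN61} John, F., Nirenberg, L.:
On functions of bounded mean oscillation.
Commun. Pure Appl. Math. \textbf{14}, 415--426 (1961)

\bibitem{KO88} Kondrat'ev, V. A., Ole\u\i nik, O. A.:
Boundary-value problems for the system of elasticity theory in unbounded
domains. Korn's inequalities.
Russian Math. Surveys \textbf{43}(5), 65--119 (1988)

\bibitem{MS79} Martio, O., Sarvas, J.:
Injectivity theorems in plane and space.
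Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4}, 383--401 (1979)

\bibitem{Mu99} M\"uller, S.:
Variational models for microstructure and phase transitions.
In: Calculus of Variations and Geometric Evolution Problems,
Lecture Notes in Math. 1713, pp. 85--210. Springer, Berlin (1999)

\bibitem{Po03} Pompe, W.:
Korn's first inequality with variable coefficients and its generalization.
Comment. Math. Univ. Carolin. \textbf{44}, 57--70 (2003)

\bibitem{Re67} Re\v setnjak, Yu. G.:
Liouville's conformal mapping theorem under minimal regularity hypotheses.
Siberian Math. J. \textbf{8}, 631--634 (1967)

\bibitem{Re94} Re\v setnjak, Yu. G.:
Stability Theorems in Geometry and Analysis.
Kluwer, Dordrecht (1994)

\bibitem{SS18} Sivaloganathan, J., Spector, S. J.:
On the uniqueness of energy minimizers in finite elasticity.
J. Elast. (2018), doi:10.1007/s10659-018-9671-8

\bibitem{SS19} Spector, D. E., Spector, S. J.:
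Uniqueness of equilibrium with sufficiently small strains in finite
elasticity.
Arch. Ration. Mech. Anal. \textbf{233}, 409--449 (2019).
Numbering follows the version of arXiv:1804.06971 dated 11 November 2018

\bibitem{SS20a} Spector, D. E., Spector, S. J.:
BMO and elasticity: Korn's inequality; local uniqueness in tension.
arXiv:2004.02368 (2020)

\bibitem{SS20b} Spector, D. E., Spector, S. J.:
Taylor's theorem for functionals on BMO with application to BMO local
minimizers.
arXiv:2005.13108 (2020)

\end{thebibliography}
\end{document}
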